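\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\dto{\dashrightarrow}

\title{Curves and rational maps in intermediate hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the two main theorems of Etesse--Javanpeykar--Rousseau on intermediate hyperbolicity. First, we replace their sufficient condition for $p$-algebraic hyperbolicity by a necessary and sufficient one: Demailly's inequality for curves sweeping out a subvariety of dimension $p$. In top dimension, this proves their conjecture that their notion agrees with Voisin's algebraic measure hyperbolicity. Second, we show that rational maps of rank $r\geq p$ from a fixed variety to a $p$-algebraically bounded variety of dimension $n$ depend on at most $n-r$ parameters. This bound is sharp.
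\end{abstract}

\maketitle

\section*{Introduction}

Lang's conjectures predict that the various notions of hyperbolicity of a projective variety agree. In \cite{EJR}, Etesse, Javanpeykar and Rousseau formulate intermediate versions of these conjectures, in which curves are replaced by varieties of dimension $p$. We begin with their definitions. Let $X$ be a projective variety of dimension $n$, let $L$ be an ample line bundle on $X$, let $\Delta\subsetneq X$ be closed, and let $1\leq p\leq n$.

\begin{definition}[Intermediate hyperbolicity and boundedness]
Consider the rational maps $f:Y\dto X$ such that $Y$ is smooth projective of dimension $p$, and the image of $f$ has dimension $p$ and is not contained in $\Delta$. The variety $X$ is \emph{$p$-algebraically hyperbolic modulo $\Delta$} if there is a constant $\alpha$ such that
\[
f^*L\cdot K_Y^{p-1}\leq \alpha K_Y^p
\]
whenever $K_Y$ is ample. It is \emph{$p$-algebraically bounded modulo $\Delta$} if, for each $Y$ and each ample $A$ on $Y$, the number $f^*L\cdot A^{p-1}$ is bounded independently of $f$. We omit $\Delta$ when it is empty, and use the prefix \emph{pseudo} when it is unspecified.
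\end{definition}

Two theorems are proved in \cite{EJR}: a criterion for the first property, and a finiteness statement under the second. The purpose of this paper is to strengthen both.

\subsection{Testing intermediate hyperbolicity on curves}
By \cite[Theorem~0.5]{EJR}, a smooth $X$ is $p$-algebraically hyperbolic modulo $\Delta$ as soon as $\bigwedge^p\Omega^1_X$ is ample modulo $\Delta$. Our first result identifies the exact hypothesis needed.

\begin{definition}[$p$-families of curves]
A \emph{$p$-family of curves} on $(X,\Delta)$ consists of a smooth projective family of connected curves $\cC\to B$, with $\dim\cC=p$, and a morphism $\phi:\cC\to X$ whose image has dimension $p$ and is not contained in $\Delta$. Its \emph{genus} is the genus of a fibre, and its \emph{degree} is the degree of $\phi^*L$ on a fibre.
\end{definition}

\begin{theorem}\label{thm:1}
The following are equivalent.
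\begin{enumerate}
\item The variety $X$ is $p$-algebraically hyperbolic modulo $\Delta$.
\item There is an $\varepsilon>0$ such that $2g-2\geq\varepsilon d$ for every $p$-family of curves on $(X,\Delta)$ of genus $g$ and degree $d$.
\end{enumerate}
\end{theorem}

Condition (2) holds if $K_{\widetilde V}-\varepsilon L$ is pseudo-effective on a resolution $\widetilde V$ of every $p$-dimensional subvariety $V\not\subset\Delta$, as one sees by restricting to a general curve of the family. This is the case when $\bigwedge^p\Omega^1_X$ is ample modulo $\Delta$, so Theorem \ref{thm:1} contains the criterion of \cite{EJR}.

For $p=n$, condition (2) is Voisin's \emph{algebraic measure hyperbolicity} \cite[Definition~2.20]{Voi03}, since the base of any covering family of curves can be cut down to dimension $n-1$. We thus obtain the statement conjectured in \cite[Remark~0.7]{EJR}.

\begin{corollary}
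A projective variety $X$ is $\dim(X)$-algebraically hyperbolic if and only if it is algebraically measure hyperbolic.
\end{corollary}

\subsection{Kobayashi--Ochiai's theorem in the intermediate range}
A variety of general type receives only finitely many dominant rational maps from a given variety \cite{KO75}. Noguchi \cite{Nog92} proved the same for compact Kobayashi hyperbolic targets. For a complex pseudo-$p$-algebraically bounded $X$, \cite[Theorem~0.8]{EJR} gives the finiteness of $\mathrm{Bir}(X)$ and of the set of surjective \emph{morphisms} $Y\to X$. The case $p=1$ had been treated in \cite{JK20,JX}.

At the other end of the scale, the space of non-constant morphisms to an algebraically hyperbolic variety has dimension at most $n-1$ \cite{JK20}. (See \cite{CG26} for recent work on isotrivial families of curves.) Our second result interpolates between these statements, and allows rational maps throughout.

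\begin{definition}[Families of rational maps]
A \emph{family of rational maps} from $Y$ to $X$ is a rational map $F:S\times Y\dto X$, where $S$ is a variety. Its \emph{rank} is the dimension of the image of $F_s=F(s,\cdot)$ for general $s$. It is \emph{effective} if no curve through a general point of $S$ parametrizes a single map.
\end{definition}

\begin{theorem}\label{thm:2}
Let $X$ be a complex $p$-algebraically bounded projective variety of dimension $n$, and let $F:S\times Y\dto X$ be an effective family of rank $r\geq p$. Then the image of $F$ has dimension $\dim S+r$. In particular,
\[
\dim S\leq n-r.
\]
\end{theorem}

The bound is attained for all $n$ and $r$: take $X=S\times Y$, where $S$ and $Y$ are products of curves of genus at least two. The case $r=n$ has the following consequence.

\begin{corollary}\label{cor:fin}
Let $X$ be a complex pseudo-$p$-algebraically bounded projective variety. For every variety $Y$, there are only finitely many dominant rational maps $Y\dto X$.
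\end{corollary}

\begin{remark}[What remains open?]
Over $\CC$, Corollary \ref{cor:fin} shows that conditions (6), (8), (10) and (11) of \cite[Conjecture~1.4]{EJR} each imply condition (9), that $X$ is $\dim(X)$-Mordellic. We do not prove that they force $X$ to be of general type. Moreover, if $X$ is only $p$-algebraically bounded modulo $\Delta$, then Theorem \ref{thm:2} covers the ranks $r\geq\max(p,\dim\Delta+1)$, but not the ranks $p\leq r\leq\dim\Delta$.
\end{remark}

\subsection{Outline of paper}
In Section \ref{sec:curves} we prove Theorem \ref{thm:1}. The main point is to dominate a family of curves by a \emph{smooth} canonically polarized variety while controlling the ramification on the fibres.

The proof of Theorem \ref{thm:2} has two cases. When the image of $F_s$ does not move, we use the Hodge--Riemann relations (Section \ref{sec:dominant}). When it moves, we use the variation of Hodge structure on the fibres of $F$ (Section \ref{sec:products}). As in the work of Hwang--Kebekus--Peternell on surjective morphisms \cite{HKP06}, Miyaoka's semipositivity theorem is essential there. We conclude in Section \ref{sec:finiteness}.

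\begin{con}
Varieties are integral. Theorem \ref{thm:1} holds over any algebraically closed field of characteristic zero. All other statements are over $\CC$. The pull-back of a line bundle by a rational map from a smooth variety is extended across the indeterminacy locus. We often omit wedge signs.
\end{con}

\section{From families of curves to canonically polarized varieties}\label{sec:curves}

An ample line bundle on a smooth model of a family of curves may be forced to have very large degree on the fibres, because the special fibres can have many components. \'Etale covers of the fibres remove this obstacle.

\begin{proposition}\label{prop:model}
Let $\cC\to B$ be a smooth projective family of connected curves of genus at least two. There are a morphism $Z\to B'$ of smooth projective varieties with connected general fibre $C'$, a dominant generically finite map $Z\dto\cC$ making $C'$ an \'etale cover of a fibre, and an ample line bundle $H$ on $Z$ with $H\cdot C'=2g(C')-2$.
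\end{proposition}

\begin{proof}
We may freely make generically finite base changes and fibrewise \'etale covers.

\emph{Step 1: removing separating nodes.} Following an idea of Looijenga \cite{Loo94}, replace each fibre $C$ by its cover with group $H_1(C,\ZZ/2)$. Every component of the preimage of an essential simple loop $\delta\subset C$ is non-separating. If $\delta$ is non-separating, this is clear in homology. Otherwise, the dual graph of the preimage of $\delta$ is a complete bipartite graph with at least four vertices on each side, so no edge disconnects it.

A stable limit of the covers is obtained by pinching the preimages of the vanishing cycles, and so has no separating node. By stable reduction \cite{dJ96} and resolution of singularities, we may therefore assume the following. The base $B$ is smooth and projective, and $\cC\to B$ is a stable family without separating nodes. Over the complement $B^\circ$ of a simple normal crossings divisor $D$, the family $\cC^\circ\to B^\circ$ is smooth and has a section.

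At a node of a fibre, $\cC$ has the local equation
\[
xy=t^a=t_1^{a_1}\cdots t_k^{a_k},
\]
where $t_1\cdots t_k=0$ defines $D$. Only finitely many exponents $a$ occur.

\emph{Step 2: making the nodes sparse.} Using the section, $\pi_1(\cC^\circ)=\pi_1(C)\rtimes\pi_1(B^\circ)$ acts on $H_1(C,\ZZ)$ by affine maps, with $\pi_1(C)$ acting by translations. Let $m$ be odd. The action on $H_1(C,\ZZ/m)$ defines a finite \'etale cover of $\cC^\circ$ with connected fibres over $B^\circ$.

By Kawamata's covering lemma \cite[Proposition~4.1.12]{Laz04}, there is a smooth finite cover $B_m\to B$ on which each component of $D$ becomes $m$ times a smooth divisor, and these divisors have normal crossings. Thus $t_i=s_i^m$ in suitable local coordinates. Let $\cC_m$ be the normalization of $\cC\times_BB_m$ in the pull-back of the above \'etale cover.

A loop in $\cC^\circ$ contained in a small neighbourhood of a point of $\cC$ acts by $v\mapsto Tv+b$, where $(T-1)^2=0$ by Picard--Lefschetz. Its $m$-th power is
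\[
v\longmapsto v+m(T-1)v+mb+\tbinom m2(T-1)b,
\]
which is the identity modulo $m$. Hence $\cC_m\to\cC\times_BB_m$ is \'etale away from the nodes.

At a node, the winding numbers of $x,t_1,\dots,t_k$ identify the local fundamental group of $\cC^\circ$ with $\ZZ\delta\oplus\ZZ^k$, where $\delta$ is the vanishing cycle. After base change it becomes $\ZZ\delta\oplus m\ZZ^k$. The second summand acts trivially, while $\delta$ acts by translation by a primitive vector. Each local component of the cover is therefore obtained by extracting an $m$-th root of $x$. It has the equation
\begin{equation}\label{eq:local}
x'y'=s^a,\qquad x=x'^m,\quad y=y'^m.
\end{equation}
So $\cC_m\to B_m$ is a nodal family whose local models do not depend on $m$. Its relative dualizing sheaf $\omega$ is the pull-back of $\omega_{\cC/B}$.

Let $\Gamma$ be a component of a fibre of $\cC_m$. It covers, with some degree $q$, a component of a stable curve having geometric genus $h$ and carrying $\nu$ branches of nodes. Then $\omega\cdot\Gamma=q(2h-2+\nu)>0$, and $\Gamma$ carries $q\nu/m$ branches of nodes. Stability gives $\nu\leq3(2h-2+\nu)$. Thus $\Gamma$ carries at most $3(\omega\cdot\Gamma)/m$ branches of nodes.

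\emph{Step 3: the line bundle.} Apply a resolution algorithm commuting with smooth morphisms \cite[Theorem~3.36]{Kol07} to the disjoint union of the finitely many models \eqref{eq:local}. Fix a positive combination of the total transforms of the successive exceptional divisors whose negative is relatively ample.

By functoriality, we obtain for each $m$ a resolution $\rho:Z\to\cC_m$, which is an isomorphism away from the nodes, and an effective exceptional divisor $E$ such that $-E$ is $\rho$-ample. The local intersection number of $E$ with the strict transform of a branch of a fibre at a node is computed in one of the models. It is therefore at most a constant $M$ independent of $m$.

Take $m>3M$ and $B'=B_m$. A component of a fibre of $Z\to B'$ either lies over a node, in which case $\rho^*\omega-E$ is ample on it, or is the strict transform $\widetilde\Gamma$ of a curve $\Gamma$ as above. In the second case,
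\[
(\rho^*\omega-E)\cdot\widetilde\Gamma\geq(1-3M/m)\,\omega\cdot\Gamma>0.
\]
Thus $\rho^*\omega-E$ is ample over $B'$. Adding the pull-back of a sufficiently ample divisor on $B'$ gives $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Assume (1), with constant $\alpha$, and consider a $p$-family of genus $g\geq2$ and degree $d$. Take $Z$, $B'$, $C'$ and $H$ as in Proposition \ref{prop:model}. (The proposition passes to any algebraically closed field of characteristic zero by spreading out and specializing.) Let $d'$ be the degree of $L$ on $C'$ and let $g'=g(C')$. Then $d'/(2g'-2)=d/(2g-2)$.

Put $b=p^2+2p+3$. The divisor $K_Z+bH$ is globally generated by Angehrn--Siu \cite{AS95}. As $K_Z+(p+1)H$ is nef by Mori's cone theorem, both $K_Z+bH$ and $2K_Z+bH$ are ample. Let $A$ be very ample on $B'$. For $j\geq0$, let $Y_j\to Z$ be the double cover branched along a general member of $|2(K_Z+bH+jA)|$. Then $Y_j$ is smooth and connected, and $K_{Y_j}$ is the pull-back of the ample divisor $2K_Z+bH+jA$. For the induced map $f_j:Y_j\dto X$, comparing the coefficients of $j^{p-1}$ gives
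\[
\alpha\geq\lim_{j\to\infty}\frac{f_j^*L\cdot K_{Y_j}^{p-1}}{K_{Y_j}^p}
=\frac{d'}{p\,(2K_Z+bH)\cdot C'}=\frac{d}{p(b+2)(2g-2)}.
\]
This is the inequality in (2).

There is no $p$-family of genus at most one. Indeed, after a base change, such a family has fibrewise endomorphisms of arbitrarily large degree and is covered by a fixed family of genus at least two. The compositions would violate the inequality just proved.

Conversely, assume (2), and let $f:Y\dto X$ be as in the definition, with $K_Y$ ample. There is an integer $m$ depending only on $p$ such that $mK_Y$ is very ample, by \cite{AS95} and Castelnuovo--Mumford regularity. General complete intersections of $p-1$ members of $|mK_Y|$ avoid the indeterminacy locus of $f$, and a general $(p-1)$-dimensional family of them is a $p$-family. It satisfies
\[
2g-2=m^{p-1}\bigl(1+(p-1)m\bigr)K_Y^p,\qquad d=m^{p-1}f^*L\cdot K_Y^{p-1}.
\]
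Hence (1) holds with $\alpha=(1+(p-1)m)/\varepsilon$.
\end{proof}

\section{Families of dominant rational maps}\label{sec:dominant}

In this section and the next, $V$ is a projective variety of dimension $n$. Boundedness will be used only through the following lemma.

\begin{lemma}\label{lem:bounded}
Suppose that $V$ is $n$-algebraically bounded.
\begin{enumerate}
\item For $Y$ smooth projective of dimension $n$, the dominant maps $Y\dto V$ lie in finitely many families and have bounded topological degree.
\item The variety $V$ is not uniruled. If $Z\dto V$ is dominant and generically finite, then no non-zero abelian variety acts faithfully on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ and $L$ be very ample on $Y$ and $V$, and let $c$ be an integer bounding $f^*L\cdot A^{n-1}$. A prime divisor of degree $\delta$ on $Y$ lies in a hypersurface of degree $\delta$ not containing $Y$, namely a general cone over it. Hence $cA-f^*L$ is effective, and $f$ is given by a tuple of sections of $cA$. The tuples defining dominant maps to $V$ form a constructible set, and $\deg f\leq c^nA^n$ by B\'ezout. This proves (1).

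If (2) fails, there is a dominant generically finite map $G\times Y'\dto V$ with $G$ a non-zero abelian variety. In the uniruled case, cover $\PP^1$ by an elliptic curve. In the other case the stabilizers are finite, and we take $Y'$ transversal to a general orbit. Precomposing with multiplication by integers on $G$ contradicts (1).
\end{proof}

\subsection{The vector fields attached to a family}
Assume now that $V$ is smooth and not uniruled, so that $K_V$ is pseudo-effective \cite{BDPP13}. Let $T$ be a smooth projective curve, let $Y$ be smooth projective of dimension $n$, and let $F:T\times Y\dto V$ be a family of rank $n$.

The indeterminacy locus of $F$ does not dominate $Y$, so $F$ is defined on $T\times U$ for a dense open $U\subset Y$. For general $y$, the Jacobian $t\mapsto\det (dF_t)_y$ is a non-zero section of $F(\cdot,y)^*K_V^{-1}$. This line bundle has non-positive degree, so the Jacobian has no zero. After shrinking $U$, every $F_t:U\to V$ is therefore \'etale.

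Choose a basis $(\tau_j)$ of $H^0(T,\Omega^1_T)$ with $i\int\tau_j\bar\tau_k=\delta_{jk}$. By the K\"unneth formula, there are unique vector fields $v_j$ on $U$ such that $\ker dF$ is spanned by
\[
\xi=\partial-\sum_j\tau_j(\partial)v_j,
\]
where $\partial$ is a local generator of the tangent bundle of $T$.

\begin{proposition}\label{prop:commute}
The vector fields $v_j$ commute.
\end{proposition}

We first prove this when $V$ carries a holomorphic $n$-form. Put $\epsilon_k=i^{k^2}$, and let $L$ be very ample on $V$.

\begin{lemma}\label{lem:square}
Suppose that $n\geq2$. Let $g:W\dto V$ be dominant, with $W$ smooth projective of dimension $d$, and let $\ell=c_1(g^*L)$. For every holomorphic $(d-2)$-form $\Xi$ on $W$, we have $\epsilon_{d-2}\int_W\ell^2\,\Xi\,\bar\Xi\geq0$. If equality holds, then at a general point $\Xi$ vanishes on every subspace of codimension two containing $\ker dg$.
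\end{lemma}

\begin{proof}
For general $H_1,H_2\in|L|$, the divisors $g^*H_1$ and $g^*H_2$ have no common component. So $\ell^2$ is the class of an effective cycle, which gives the inequality. In case of equality, $\Xi$ vanishes on each such cycle. At a general point, the tangent spaces of these cycles are dense among the subspaces in the statement.
\end{proof}

\begin{lemma}\label{lem:HR}
Proposition \ref{prop:commute} holds if there is a non-zero $\omega\in H^0(V,K_V)$.
\end{lemma}

\begin{proof}
Write $F^*\omega=\omega_Y+\sum_j\tau_j\alpha_j$, with $\omega_Y\neq0$ and the $\alpha_j$ holomorphic forms on $Y$. From $\iota_\xi F^*\omega=0$ we get $\alpha_j=\iota_{v_j}\omega_Y$. The $\alpha_j$ are closed, so Cartan's formula gives
\begin{equation}\label{eq:cartan}
\iota_{[v_j,v_k]}\omega_Y=d(\iota_{v_j}\alpha_k).
\end{equation}
This settles the case $n=1$. For $n\geq2$, it suffices to show that $\iota_{v_j}\alpha_k$ extends holomorphically to $Y$.

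Let $\mu$ be the class of a point of $T$, and write
\[
\ell=c_1(F^*L)=e\mu+\lambda+i\sum_j(\tau_j\bar\beta_j+\beta_j\bar\tau_j),\qquad \lambda\in H^{1,1}(Y),\quad\beta_j\in H^{1,0}(Y).
\]
The form $F^*\omega$ vanishes on the pull-back of any divisor of $V$, so $\ell\cup F^*\omega=0$. The K\"unneth components of this relation are
\begin{equation}\label{eq:kunneth}
e\,\omega_Y=\sum_j\beta_j\alpha_j,\qquad\lambda\alpha_j=-i\bar\beta_j\omega_Y.
\end{equation}

On $H^n(Y,\CC)$, put $Q(a,b)=\epsilon_n\int a\bar b$ and $Q(a)=Q(a,a)$. By the Hodge--Riemann relations, $Q$ is non-degenerate on $H^{n-1,1}(Y)$, with exactly $h^{n-2,0}(Y)$ positive eigenvalues. By Lemma \ref{lem:square}, applied to a general $F_t$, we have $Q(\lambda\eta)>0$ for all non-zero $\eta\in H^{n-2,0}(Y)$. Hence $Q$ is negative definite on the orthogonal complement of $\lambda H^{n-2,0}(Y)$ in $H^{n-1,1}(Y)$.

Let $B_{jk}=i\bar\beta_j\alpha_k$, and let $\lambda\eta_{jk}$ be its orthogonal projection to $\lambda H^{n-2,0}(Y)$. By \eqref{eq:kunneth}, the class $\lambda B_{jk}=\bar\beta_j\bar\beta_k\omega_Y$ is antisymmetric in $(j,k)$. So is $\eta_{jk}$. Put
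\[
E=e^2Q(\omega_Y),\qquad P=\sum_{j,k}Q(\beta_j\alpha_k),\qquad M=\sum_{j,k}Q(\lambda\eta_{jk}).
\]
Exchanging two one-forms gives $Q(B_{jk},B_{lm})=-Q(\beta_l\alpha_k,\beta_j\alpha_m)$. Thus $\sum Q(B_{jk})=-P$ and, by \eqref{eq:kunneth}, $\sum Q(B_{jk},B_{kj})=-E$. Since $B_{jk}-B_{kj}$ projects to $2\lambda\eta_{jk}$, we obtain
\begin{equation}\label{eq:HR}
2E-2P=\sum_{j,k}Q(B_{jk}-B_{kj})\leq4M.
\end{equation}

Now consider the holomorphic $(n-1)$-forms $\Psi_k=\sum_j\tau_j\eta_{jk}$ on $T\times Y$, and put $h(a,b)=\epsilon_{n-1}\int_{T\times Y}\ell^2a\bar b$. We have
\[
\ell^2=2\mu\Bigl(e\lambda-i\sum_j\beta_j\bar\beta_j\Bigr)+2i\lambda\sum_j(\tau_j\bar\beta_j+\beta_j\bar\tau_j)+\lambda^2.
\]
Using \eqref{eq:kunneth} and $\epsilon_n=(-1)^{n-1}i\,\epsilon_{n-1}$, the three terms give respectively
\[
\sum_kh(\alpha_k,\alpha_k)=2E-2P,\qquad
\sum_kh(\alpha_k,\Psi_k)=2\sum_{j,k}Q(B_{jk},\lambda\eta_{jk})=2M,\qquad
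\sum_kh(\Psi_k,\Psi_k)=M.
\]
For $\Xi_k=\alpha_k-2\Psi_k$, it follows from \eqref{eq:HR} that
\[
\sum_kh(\Xi_k,\Xi_k)=2E-2P-4M\leq0.
\]
Lemma \ref{lem:square} now gives $\iota_\xi\Xi_k=0$. On $\{t\}\times U$ this reads $\sum_j\tau_j(\partial)(\iota_{v_j}\alpha_k+2\eta_{jk})=0$. The $\tau_j$ are linearly independent, so $\iota_{v_j}\alpha_k=-2\eta_{jk}$. This form is closed, and \eqref{eq:cartan} concludes the proof.
\end{proof}

To reduce to Lemma \ref{lem:HR}, we use chains of $K_V$-trivial curves, as in \cite[\S9]{BDPP13}.

\begin{lemma}\label{lem:chains}
Either $V$ has a non-zero pluricanonical form, or there is a non-constant $u\in\CC(V)$ such that $u\circ F_t$ is independent of $t$.
\end{lemma}

\begin{proof}
Let $R_l$ be the space of chains $(t_i,t_i',y_i)_{1\leq i\leq l}\in(T\times T\times U)^l$ with $F(t_i',y_i)=F(t_{i+1},y_{i+1})$. Let $e_l:R_l\to V\times V$ send a chain to its endpoints $F(t_1,y_1)$ and $F(t_l',y_l)$. Both components of $e_l$ are smooth morphisms.

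Suppose first that some $e_l$ is dominant. Let $A$ be ample on $V$, of degree $a$ on the curves $T\times\{y\}$, and let $s$ be a non-zero section of $mK_V+A$. If $F^*s$ vanishes to order exactly $k$ along $T\times\{y\}$, its leading term is a non-zero section of a direct sum of line bundles of degree $a$. Hence
\[
k\leq\mathrm{mult}_{F(t,y)}(s)\leq k+a\qquad\text{for all }t\in T.
\]
Choose $x_0\in V$ such that the chains of length $l$ starting at $x_0$ have dense endpoints. Then $\mathrm{mult}_{x_0}(s)\leq la$, so $h^0(mK_V+A)$ is bounded in $m$. Thus $K_V$ has numerical dimension zero. By Nakayama's theorem \cite[V.4.9]{Nak04}, the Kodaira dimension of $V$ is then zero.

Suppose now that no $e_l$ is dominant. Choose $l$ and a component $R$ of $R_l$ for which $\Gamma=\overline{e_l(R)}$ has maximal dimension. Every component of $R_{l+1}$ lying over $R$ contains the locus where $t'_{l+1}=t_{l+1}$, whose image is dense in $\Gamma$. By maximality, the whole component maps into $\Gamma$.

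Write $\Gamma_x\subset V$ for the fibre of $\Gamma$ over a point $x$ of the second factor. We have shown that $\Gamma_{F(t,y)}\subset\Gamma_{F(t',y)}$ for general $(t,t',y)$, and equality follows by symmetry. The rational map $x\mapsto\Gamma_x$ to the Hilbert scheme is non-constant, because $\Gamma$ dominates the first factor and $\Gamma\neq V\times V$. This provides $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:commute}]
We use induction on $n$, the case $n=0$ being empty. Suppose that $u$ exists as in Lemma \ref{lem:chains}. The $v_j$ are then tangent to the level sets of $u\circ F_t$. On a component of a very general level set, $F$ restricts to a family of dominant maps to a component of a level set of $u$, which is not uniruled. The vector fields of this family are the restrictions of the $v_j$, so induction applies.

Otherwise, let $0\neq s\in H^0(V,mK_V)$. The form $F_t^*s$ on $U$ is independent of $t$, as $T$ is compact. Let $V'$ and $U'$ be the \'etale covers of the non-vanishing loci parametrizing the $m$-th roots of $s$ and of $F_t^*s$. Transport by $dF_t$ lifts $F$ to $T\times U'\to V'$. Pass to irreducible components and then to smooth projective models. The tautological $n$-form on $V'$ extends holomorphically, because its $m$-th power does. By Lemma \ref{lem:HR}, the lifts of the $v_j$ commute.
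\end{proof}

\subsection{Rigidity for $\dim(V)$-algebraically bounded varieties}

\begin{proposition}\label{prop:rigid}
If $V$ is $n$-algebraically bounded, then every family $F:S\times Y\dto V$ of rank $n$ is constant.
\end{proposition}

\begin{proof}
Suppose not. After restricting to suitable subvarieties through a general point and resolving singularities, we are in the situation above, with $S=T$ a curve.

Let $Z$ be a variety whose function field is the algebraic closure of $\CC(V)$ in $\CC(T\times Y)$, and let $G:T\times Y\dto Z$ be the induced map. Taking $\partial$ rational, $\CC(Z)$ is the kernel of the derivation $\xi$. By Proposition \ref{prop:commute}, each $v_j$ commutes with $\xi$, and so induces a rational vector field $w_j$ on $Z$.

The curves $z=G(\cdot,y)$ all solve the differential equation $dz=\sum_j\tau_jw_j(z)$. By uniqueness of solutions, $G_t$ and $G_{t_0}$ have the same general fibres for general $t,t_0\in T$. Thus $G_t=\varphi_t\circ G_{t_0}$ for a non-constant algebraic family $(\varphi_t)$ of birational self-maps of $Z$.

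By Hanamura \cite[\S2]{Han88}, a non-uniruled variety has a smooth projective model whose reduced scheme of birational self-maps is a group scheme with identity component the abelian variety $\mathrm{Aut}^0$. For $Z$ this abelian variety is non-zero, contradicting Lemma \ref{lem:bounded}.
\end{proof}

\section{Rational maps from products}\label{sec:products}

We now turn to families whose images move. The key statement is symmetric in the parameter space and the source.

\begin{theorem}\label{thm:transversal}
Suppose that $V$ is $n$-algebraically bounded and contains no uniruled divisor. Let $F:Y_1\times Y_2\dto V$ be dominant. Then $dF(T_{Y_1})\cap dF(T_{Y_2})=0$ at a general point.
\end{theorem}

We first record a standard fact.

\begin{lemma}\label{lem:proper}
Let $F:W\dto Z$ be a rational map of projective varieties, with $W$ smooth. There is a closed subset $R\subset Z$, all of whose components are uniruled, such that $F$ restricts to a proper morphism from an open subset of $W$ to $Z\setminus R$.
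\end{lemma}

\begin{proof}
Let $R$ be the image of the part of the graph lying over the indeterminacy locus. The fibres of the graph over this locus are positive-dimensional by Zariski's main theorem. They are rationally chain connected, since $F$ is resolved by blowing up smooth centres. So $R$ is covered by rational curves.
\end{proof}

The rest of this section proves Theorem \ref{thm:transversal} by contradiction.

\subsection{A fibration by curves}
Suppose that the intersection is non-zero. At a general point, choose subspaces of $T_{Y_1}$ and $T_{Y_2}$ on each of which $dF$ is injective, whose images span $T_V$, and whose dimensions add up to $n+1$. Replace $Y_1$ and $Y_2$ by smooth projective models of subvarieties with these tangent spaces. Then $W=Y_1\times Y_2$ has dimension $n+1$. At a general point, $\ker dF$ is spanned by a vector $(\xi_1,\xi_2)$ with $dF(\xi_1,0)\neq0$.

Let $Z$ be the normalization of $V$ in the algebraic closure of $\CC(V)$ in $\CC(W)$, and regard $F$ as a map to $Z$. Since $Z\to V$ is finite, neither $Z$ nor any of its divisors is uniruled. By Lemma \ref{lem:proper}, there is a smooth open $Z^\circ\subset Z$, with complement of codimension at least two, over which $F$ is a proper morphism with connected fibres. Let $Z^s\subset Z^\circ$ be the open set over which $F$ is smooth. Put $\HH=R^1F_*\QQ$ on $Z^s$, with Hodge bundle $\mathcal H^{1,0}$.

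Let $N$ be the projection of $\Omega^1_W$ onto its summand $\Omega^1_{Y_1}$. For a local holomorphic one-form $\eta$ on $Z^\circ$, restrict $NF^*\eta$ to the fibres of $F$. This defines
\[
\sigma:\Omega^1_{Z^s}\longrightarrow\mathcal H^{1,0}.
\]
The Hodge norm of $\sigma(\eta)$ is locally bounded near every point of $Z^\circ$. Indeed, $NF^*\eta$ is bounded over compact sets, and all smooth fibres have the same area.

Let $B\subset Z$ be a general complete intersection curve of large degree, and put $B^s=B\cap Z^s$. Then $B\subset Z^\circ$, the surface $\Sigma=F^{-1}(B)$ is smooth and projective, and $\pi_1(B^s)\to\pi_1(Z^s)$ is surjective. As $Z$ is normal and not uniruled, Miyaoka's theorem \cite{Miy87} shows that $\mathcal E=\Omega^1_Z|_B$ is nef.

Write $f:\Sigma\to B$ for the restriction of $F$, and put $\mathcal A=f_*\Omega^1_\Sigma$. The rule $\eta\mapsto(NF^*\eta)|_\Sigma$ defines a map $\mathcal E\to\mathcal A$. The sections of $\mathcal A$ vanishing on the smooth fibres form the subsheaf $\Omega^1_B$.

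The next lemma uses the negativity of the kernel of the Kodaira--Spencer map, which goes back to Griffiths (see \cite{Zuo00}).

\begin{lemma}\label{lem:unitary}
Over $B^s$, the image of $\sigma$ lies in a flat subbundle with unitary monodromy.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the image of $\mathcal E$ in the torsion-free sheaf $\mathcal A/\Omega^1_B$, and let $k$ be its rank. Then $\deg\mathcal I\geq0$.

If $\theta$ is a local section of $\mathcal A$ and $b$ is a coordinate on $B^s$, the Gauss--Manin derivative of the class of $\theta$ is the class of $d\theta/db$. This form is holomorphic on the fibres. So a local generator $s$ of $\det\mathcal I$ and its derivative $s'$ both lie in $\bigwedge^k\mathcal H^{1,0}$, where the flat Hermitian form is positive definite. Therefore
\[
\frac{\partial^2}{\partial b\,\partial\bar b}\log\|s\|^2=\frac{\|s\|^2\|s'\|^2-|\langle s,s'\rangle|^2}{\|s\|^4}\geq0.
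\]
As $\|s\|$ is locally bounded on $B$, the function $\log\|s\|^2$ extends subharmonically across $B\setminus B^s$. Thus $\det\mathcal I$ carries a singular metric of non-positive curvature. Its degree is non-negative, so the curvature vanishes and $s'$ is proportional to $s$. Hence $\mathcal I$ spans a flat subbundle of $\mathcal H^{1,0}$, which is necessarily unitary.
\end{proof}

\subsection{From unitary to finite monodromy}
By Deligne \cite[4.2.6, 4.2.8]{Del71}, the local system $\HH$ is semisimple, and the centre of $\mathrm{End}(\HH)$ consists of morphisms of Hodge structures. Let $\HH_0\subset\HH$ be the largest local subsystem with finite monodromy, and let $e_0$ be the central projector onto it.

\begin{lemma}\label{lem:finite}
We have $e_0\sigma\neq0$.
\end{lemma}

\begin{proof}
Let $L$ be very ample on $Z$, and write
\[
\ell=c_1(F^*L)=\lambda_1+\gamma+\bar\gamma+\lambda_2,\qquad\lambda_i\in H^{1,1}(Y_i),\quad\gamma\in H^{1,0}(Y_1)\otimes H^{0,1}(Y_2).
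\]
The endomorphism $N$ acts on $H^1(W,\Omega^1_W)$, and $N\ell=\lambda_1+\gamma$. The \emph{rational} class $\delta=\lambda_1-\lambda_2$ satisfies
\begin{equation}\label{eq:delta}
\delta=N\ell+\overline{N\ell}-\ell,\qquad N\delta=\lambda_1.
\end{equation}
The class $x=(N\ell)|_\Sigma$ is the image of the restriction of $c_1(L)$ under
\[
H^1(B,\mathcal E)\longrightarrow H^1(B,\mathcal A)\longrightarrow H^1(\Sigma,\Omega^1_\Sigma).
\]
In particular, $x$ and $\delta$ have degree zero on the fibres. The Leray spectral sequence attaches to them classes $[x]$ and $[\delta]=[x]+\overline{[x]}$ in $H^1(B^s,\HH_\CC)$.

\emph{Step 1: if $e$ is a real central endomorphism with $e\sigma=0$ over $B^s$, then $e[\delta]=0$.} Such an $e$ is a real combination of endomorphisms of the relative Jacobian. It is therefore induced by a real combination of correspondences $v_*u^*$, where $u,v:\Sigma'\to\Sigma$ are generically finite morphisms over $B$ from smooth projective surfaces.

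By pull-back and trace, these correspondences act compatibly on $\mathcal A$ and on $H^1(\Sigma,\Omega^1_\Sigma)$. By assumption, our combination sends the image of $\mathcal E$ into $\Omega^1_B$. It therefore sends $x$ into the image of $H^1(B,\Omega^1_B)$, that is, to a multiple of the class of a fibre. Thus $e[x]=0$. Since $e$ is real, $e[\delta]=0$.

\emph{Step 2: $[\delta]\neq0$.} Suppose that $[\delta]=0$. The restriction $H^1(Z^s,\HH)\to H^1(B^s,\HH)$ is injective, by surjectivity on fundamental groups. So the restriction of $\delta$ to $F^{-1}(Z^s)$ comes from $H^2(Z^s,\CC)$. By strictness of morphisms of mixed Hodge structures, it comes from the first step of the Hodge filtration.

Taking the graded piece, the image of $\delta$ in $H^1(F^{-1}(Z^s),\Omega^1_W)$ comes from $H^1(Z^s,\Omega^1_{Z^s})$. It thus vanishes over any affine open subset of $Z^s$, and so does the image of $N\delta$. By \eqref{eq:delta}, $\lambda_1\cdot C=0$ for a general fibre $C$.

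On the other hand, let $(y_1,y_2)$ be a general point of $C$. Then $\lambda_1$ is the class of $F(\cdot,y_2)^*L$. Since $dF(\xi_1,0)\neq0$, the map $F(\cdot,y_2)$ does not contract the projection of $C$ to $Y_1$. Hence $\lambda_1\cdot C>0$, a contradiction.

\emph{Step 3: conclusion.} Let $\mathbb U\subset\HH_\CC$ be the sum of the unitary isotypic components. It is stable under complex conjugation. By Lemma \ref{lem:unitary} and Step 1, applied to the projector onto the remaining components, $[\delta]$ lies in $H^1(B^s,\mathbb U)$.

Let $\mathbb M\subset\mathbb U$ be the smallest sum of isotypic components such that $[\delta]\in H^1(B^s,\mathbb M)$. As $[\delta]$ is rational, $\mathbb M$ is stable under $\mathrm{Aut}(\CC)$, and so is defined over $\QQ$. Its monodromy is unitary and preserves a lattice, so it is finite. Hence $e_0[\delta]=[\delta]\neq0$, and Step 1 gives $e_0\sigma\neq0$.
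\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:transversal}]
Let $q:Z'\to Z$ be a finite cover, with $Z'$ normal, which is \'etale over $Z^s$ and trivializes $\HH_0$. By Lemma \ref{lem:finite}, there is a flat section $c$ of $q^*\HH_0$ whose cup product with $\sigma$ is non-zero. This cup product is a homomorphism $q^*\Omega^1_Z\to\mathcal O_{Z'}$ over $Z^s$.

The Hodge norm of $c$ is constant, by the theorem of the fixed part, and that of $\sigma$ is locally bounded on $Z^\circ$. The homomorphism therefore extends over $Z^\circ$, and then to all of $Z'$ by normality.

Thus $q$ is a surjective morphism of normal projective varieties, with non-uniruled target, admitting a non-zero infinitesimal deformation. By \cite[Theorem~1.2]{HKP06}, all such deformations come from the abelian variety $\mathrm{Aut}^0(Z'')$ for some intermediate finite cover $Z''\to Z$. This abelian variety is non-zero, which contradicts Lemma \ref{lem:bounded}.
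\end{proof}

\section{Finiteness results for intermediate bounded varieties}\label{sec:finiteness}

Recall from \cite[Proposition~2.2]{EJR} that, over $\CC$, a variety which is $p$-algebraically bounded modulo $\Delta$ is also $q$-algebraically bounded modulo $\Delta$ for every $q\geq p$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Every subvariety $V\subset X$ of dimension at least $p$ is $\dim(V)$-algebraically bounded, and hence not uniruled. We may assume that $S$ and $Y$ are smooth and projective. Let $V$ be the closure of the image of $F$, and let $(s,y)$ be a general point.

If $\dim V=r$, then $dF(T_sS)=0$ by Proposition \ref{prop:rigid}. If $\dim V>r$, then the divisors of $V$ have dimension at least $p$, so Theorem \ref{thm:transversal} applies. In both cases,
\[
\dim V=\dim dF(T_sS)+r.
\]

It remains to see that $dF$ is injective on $T_sS$. By Lemma \ref{lem:proper}, the fibre of $F$ through $(s,y)$ is complete and lies in the domain of $F$. If injectivity fails, this fibre contains $T\times\{y\}$ for a complete curve $T\subset S$ through $s$. For $y'$ near $y$, the curve $T\times\{y'\}$ also lies in the domain of $F$ and has degree zero for $F^*L$, so it is contracted too. Hence $T$ parametrizes a single map, contradicting effectivity.
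\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fin}]
The variety $X$ is $n$-algebraically bounded, and we may assume that $Y$ is smooth projective of dimension at least $n$. Countably many distinct dominant maps remain distinct and dominant on a very general complete intersection of dimension $n$. So we may assume that $\dim Y=n$.

By Lemma \ref{lem:bounded}, the dominant maps $Y\dto X$ are parametrized by finitely many varieties. By Proposition \ref{prop:rigid}, each subvariety of these has a dense open subset parametrizing a single map. Noetherian induction gives the finiteness.
\end{proof}

\end{document}
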